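\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\tilde n}
\newcommand{\tm}{\tilde m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Closed Hartree-Fock-Bogoliubov kinetic equations\\
for a trapped Bose gas, with error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the time-dependent Hartree-Fock-Bogoliubov (HFB) equations of a
trapped Bose gas reduce, for slowly varying states, to a single kinetic equation
for quasiparticles, coupled to the continuity and Josephson equations. The
anomalous distribution function is eliminated without being neglected, and the
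repulsive contact interaction, regularized on a lattice, may have any strength.
The local self-consistency equations have a unique condensed solution precisely
when the density of atoms exceeds that of quasiparticles. Let $\eps$ be the ratio
of the lattice spacing to the size of the cloud. For analytic, suitably prepared
initial states, the closed equations hold in the interior of the condensate with
error $O(\eps)$ for times of order $1/\eps$. The gradient expansion can be
continued until its error is exponentially small in $1/\eps$. No assumption is
needed on the state near the edge of the cloud. The closed equations conserve
energy and have a gapless sound mode, although the HFB quasiparticles are gapped.
\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations for a Bose-condensed gas are usually obtained by the gradient
expansion of Kadanoff and Baym \cite{kb}, which Kane and Kadanoff \cite{kk} adapted
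to a broken gauge symmetry. Imamovi\'c-Tomasovi\'c and Griffin (ITG) \cite{itg}
applied it to a trapped gas in the Hartree-Fock-Bogoliubov (HFB) approximation
\cite{hfb}. They found coupled equations for the order parameter, a normal
distribution $f_1$ and an anomalous distribution $f_2$. Their result leaves two
problems open. The equation for $f_2$ still contains a microscopic frequency, and a
single kinetic equation is obtained only by dropping $f_2$. Also, slow variation is
assumed and the omitted terms are not estimated. The second problem is a serious
one, because a direct estimate lets an error grow as $e^{Ct}$, while the kinetic
equations are wanted for times of order $1/\eps$, where $\eps$ measures the
gradients.

The expected form of the answer is the Landau-Khalatnikov system \cite{khal}, in
which one quasiparticle distribution is coupled to the superfluid. Such equations
have been derived at weak coupling by Peletminskii and co-workers \cite{pss,sk},
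by Eckern \cite{eckern} and by Kirkpatrick and Dorfman \cite{kd}. For a trapped gas
they were obtained in the Popov approximation, which omits the anomalous density
\cite{znG,itg2}. Related work treats a general energy functional \cite{kp} and a
lattice gas \cite{rey}. These derivations are formal and include, in most cases,
collisions, which we do not consider. On the rigorous side, Bach {\it et al.}
\cite{bach} proved that the HFB equations are well posed. Chen and Hott \cite{ch}
derived HFB and Boltzmann terms from many-body dynamics for translation-invariant
states. Chong, Lafleche and Saffirio \cite{cls} proved a semiclassical limit for
paired fermions in a mean-field scaling, where the limiting equation transports
bare particles. We know of no earlier proof that an inhomogeneous solution of the
bosonic HFB equations follows a quasiparticle kinetic equation.

In the present paper we give such a proof, at any repulsive coupling and with the
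full anomalous self-energy. The closed equations and the main theorem are stated in
Section III. Section IV puts the HFB equations in a form suited to the gradient
expansion. In Section V we bound all orders of this expansion, and in Section VI we
compare the result with the exact solution in a trap. Section VII checks the closed
equations against energy conservation, static equilibrium and sound propagation.

Several methods are borrowed. G\'erard \cite{gerard} used an exponentially accurate
analytic approximation to overcome exponential error growth in the nonlinear
Schr\"odinger equation; see \cite{ds,bks} for related results on modulation
equations. Exponentially accurate elimination of fast variables goes back to
Neishtadt \cite{neish}, and norms on formal series to Boutet de Monvel and Kr\'ee
\cite{bk}. The projection in Section V\,C is standard for linear matrix Wigner
equations \cite{gmmp}, and the iteration in Section VI is of Lieb-Robinson type
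\cite{lr}.

\section{HFB equations in a trap}

For a contact interaction in two or more dimensions, the anomalous density diverges
unless momenta are cut off. We use a finite lattice $\Lambda\subset\mathbb Z^d$,
$d\ge1$, for this purpose and set $\hbar=1$. The kinetic energy is
$(w\psi)(x)=\sum_s w_s\psi(x-s)$, with $\psi=0$ outside $\Lambda$. The coefficients
$w_s=w_{-s}$ are real and vanish for $|s|>\ell$. We write
\[
w(p)=\sum_s w_se^{-ip\cdot s},\qquad
\int_p=\int_{\mathbb T^d}\frac{d^dp}{(2\pi)^d}.
\]
The trap is a real continuous potential $U(X,T)$ in the slow variables $X=\eps x$,
$T=\eps t$. The interaction strength $g>0$ does not depend on $\eps$.

Let $\phi=\langle\psi\rangle$ and $\tilde\psi=\psi-\phi$, and define
$\gamma(x,y)=\langle\tilde\psi^\dagger(y)\tilde\psi(x)\rangle$ and
$\sigma(x,y)=\langle\tilde\psi(x)\tilde\psi(y)\rangle$. The local densities are
$\tn=\gamma(x,x)$, $\tm=\sigma(x,x)$, $n=|\phi|^2+\tn$ and $m=\phi^2+\tm$. With
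$\tau_3={\rm diag}(1,-1)$, the HFB equations \cite{itg,bach} are
\begin{align}
i\partial_t\phi&=\big[w+U+g(|\phi|^2+2\tn)\big]\phi+g\tm\bar\phi,\label{hfb1}\\
i\partial_tG&=\tau_3HG-GH\tau_3,\label{hfb2}
\end{align}
where
\[
G=\begin{pmatrix}\gamma+\frac12&\sigma\\ \bar\sigma&\bar\gamma+\frac12\end{pmatrix},
\qquad
H=\begin{pmatrix}w+U+2gn&gm\\ g\bar m&w+U+2gn\end{pmatrix}.
\]
The pairing terms cancel in the equation for the total density,
\begin{equation}
\partial_tn(x)=2\sum_sw_s\im\big[\gamma(x-s,x)+\phi(x-s)\bar\phi(x)\big].
\label{cont}
\end{equation}
Hence the number of atoms $\cN=\sum_xn(x)$ is conserved.

A {\it state} is a triple $(\phi,\gamma,\sigma)$ with $\gamma$ Hermitian, $\sigma$
symmetric and $G-\tau_3/2\ge0$. This condition is preserved in time. Indeed
$G(t)=\mathcal VG(0)\mathcal V^*$, where $i\partial_t\mathcal V=\tau_3H\mathcal V$
and $\mathcal V\tau_3\mathcal V^*=\tau_3$. By the Schwarz inequality, every state
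satisfies
\begin{equation}
|\phi(x)|+|\phi(x)\phi(y)|+|\gamma(x,y)|+|\sigma(x,y)|\le C\,[1+n(x)+n(y)].
\label{schwarz}
\end{equation}
Solutions therefore exist for all times. Throughout, $C$ and $c$ denote positive
constants independent of $\eps$ and $\Lambda$.

\section{Closed HFB kinetic equations}

Our variables are the total density $n$, the superfluid momentum $u$, and a
quasiparticle distribution $f(p)$, with $p$ measured relative to $u$. Put
\[
\kappa(p;u)=\tfrac12[w(u+p)+w(u-p)]-w(u).
\]
We call $u$ {\it admissible} if, for all $u'$ near $u$, the function
$\kappa(\cdot\,;u')$ is nonnegative and not identically zero. It is then positive
almost everywhere. For the nearest-neighbor band $w=\sum_i(1-\cos p_i)$, every $u$
with $|u_i|<\pi/2$ is admissible.

For two numbers $\xi_0>|\Delta|$, define
\begin{gather}
\xi=\kappa+\xi_0,\qquad E=\sqrt{\xi^2-\Delta^2},\qquad
N(p)=\tfrac12[1+f(p)+f(-p)],\nonumber\\
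f_1=\frac{N\xi}{E}-\frac12+\frac{f(p)-f(-p)}2,\qquad f_2=-\frac{N\Delta}{E}.
\label{f12}
\end{gather}
The numbers $\xi_0$, $\Delta$ and the condensate density $n_c$ are to be found from
\begin{equation}
\xi_0=g(n_c-\tm),\qquad \Delta=g(n_c+\tm),\qquad
\tm=\int_pf_2,\qquad n=n_c+\int_pf_1.\label{gap}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it Let $u$ be admissible and let $f\ge0$ be
continuous. Equations (\ref{gap}) have a solution with $\xi_0>|\Delta|$ if and only
if $n>\int_pf$. This solution is unique and has $\Delta>0$ and $n_c>0$. The
linearization of (\ref{gap}) at fixed $n,u,f$ has only the zero solution.}

\medskip\noindent{\it Proof.} Let $J=g\int_pN/E$. Then $g\tm=-\Delta J$, and the
first three equations are equivalent to
\begin{equation}
\xi_0=\Delta(1+2J),\qquad gn_c=\Delta(1+J).\label{gap2}
\end{equation}
Thus $\Delta>0$. For fixed $\Delta$, the function $\xi_0-\Delta-2\Delta J$ increases
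strictly from negative to positive values on $\Delta<\xi_0<\infty$. It has a single
zero $\xi_0(\Delta)$, and the last equation in (\ref{gap}) then defines $n(\Delta)$.

Introduce $I_k=g\int_pN\xi^k\Delta^{2-k}/E^3$ for $k=0,1,2$. Differentiating
(\ref{gap}) at fixed $u$ and $f$ gives
\begin{equation}
(1+2I_1)\,\delta\xi_0=(1+2I_2)\,\delta\Delta,\qquad
(1-2I_0)\,\delta\xi_0+(1+2I_1)\,\delta\Delta=2g\,\delta n.\label{lin}
\end{equation}
Since $I_2-I_0=J$, the determinant of this system is $2\cD$, with
\[
\cD=1+J+2I_1-2(I_0I_2-I_1^2).
\]
From $\xi\ge\xi_0=\Delta(1+2J)$ we get $I_1\ge(1+2J)I_0$. In particular
$I_0I_2-I_1^2\le JI_0$, and so
\begin{equation}
\cD\ge(1+J)(1+2I_0)>0.\label{det}
\end{equation}
This proves the last statement, and also that $dn/d\Delta=\cD/[g(1+2I_1)]>0$.

As $\Delta\to\infty$, we have $n\ge\Delta/g\to\infty$. As $\Delta\to0$, we must have
$\xi_0\to0$, since otherwise $J$ stays bounded along a sequence on which
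(\ref{gap2}) fails. Hence $n_c\to0$. Moreover $J\ge g\int_pN/\xi$ stays away from
zero, so $\Delta/\xi\le1/(1+2J)$ stays away from one. Thus $\xi/E$ is bounded and
tends to one almost everywhere. By dominated convergence,
$n\to\int_p(N-\frac12)=\int_pf$. $\square$
\medskip

By Lemma 1, the quantities
\begin{align}
\omega(p)&=E(p)+\tfrac12[w(u+p)-w(u-p)],\nonumber\\
j&=n_c\nabla w(u)+\int_p\nabla w(p+u)\,f_1(p),\label{omjmu}\\
\mu&=w(u)+U+2gn-\xi_0\nonumber
\end{align}
are determined by the local values of $n$, $u$, $f$ and $U$. The closed kinetic
equations are
\begin{equation}
\boxed{\begin{gathered}
\partial_Tf+\nabla_p\omega\cdot\nabla_Xf-\nabla_X\omega\cdot\nabla_pf=0,\\
\partial_Tn+\nabla_X\cdot j=0,\qquad \partial_Tu+\nabla_X\mu=0 .
\end{gathered}}\label{LK}
\end{equation}
They contain neither $\eps$ nor a microscopic frequency. The distributions $f_1$ and
$f_2$ of ITG are recovered from (\ref{f12}). The condensate density is not an
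independent variable: its exchange of atoms with the non-condensate is fixed by
(\ref{gap}).

\medskip\noindent{\bf Theorem.} {\it Let $B\subset\mathbb R^d$ be open and bounded,
let $B'\subset B$ be compact, and put
$\Omega_\eps=\{x\in\mathbb Z^d:\eps x\in B\}$. Suppose that $n_{\rm in}(X)$,
$\theta_{\rm in}(X)$, $f_{\rm in}(X,p)$ and $U(X,T)$ are real analytic near
$X\in\bar B$, $p\in\mathbb T^d$, $T=0$. Suppose that on $\bar B$
\[
f_{\rm in}>0,\qquad n_{\rm in}>\int_pf_{\rm in},\qquad
u_{\rm in}=\nabla\theta_{\rm in}\ \text{is admissible}.
\]
Then there are $T_0,c,C>0$ such that the following holds for all small $\eps$.

(i) Equations (\ref{LK}) have a unique analytic solution with these initial values
for $X\in B$ and $0\le T\le T_0$.

(ii) There is a state $S_\eps$ on $\Omega_\eps$ with the following property. Take any
finite $\Lambda\supset\Omega_\eps$ and any initial state with $\cN\le e^{c/\eps}$
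whose entries on $\Omega_\eps$ differ from those of $S_\eps$ by at most
$e^{-c/\eps}$. Let $(\phi,\gamma,\sigma)$ solve (\ref{hfb1})--(\ref{hfb2}), and put
$\chi=\phi/|\phi|$. For $\eps x,\eps y\in B'$ and $0\le t\le T_0/\eps$,
\begin{align}
\big|\,|\phi(x)|^2-n_c\big|&\le C\eps,\nonumber\\
\big|\chi(x)\bar\chi(y)-e^{iu\cdot(x-y)}\big|&\le C\eps
\qquad\text{if }|x-y|=1,\nonumber\\
\Big|\bar\chi(x)\gamma(x,y)\chi(y)-\int_pe^{ip\cdot(x-y)}f_1\Big|&\le C\eps,
\label{main}\\
\Big|\bar\chi(x)\sigma(x,y)\bar\chi(y)-\int_pe^{ip\cdot(x-y)}f_2\Big|&\le C\eps.
\nonumber
\end{align}
Here $n_c,u,f_1,f_2$ belong to the solution in (i) and are evaluated at
$(\eps x,\eps t)$.

(iii) This solution is the leading term of a gradient expansion whose $k$th
coefficient is bounded by $C^{k+1}k!$. Truncated at an order proportional to
$1/\eps$, the expansion gives $\phi$, $\gamma$ and $\sigma$ in the same region with
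error at most $Ce^{-c/(2\eps)}$.}
\medskip

The initial state and the potential are unrestricted outside $B$, apart from the
bound on $\cN$. In particular $U$ may be harmonic, and $B$ may be any region whose
closure stays inside the condensate and on which the hypotheses hold. The trap
period is then of order $1/\eps$, so the theorem covers a fixed fraction of it. The
condition $f_{\rm in}>0$ holds for a Bose distribution at any nonzero temperature.

\section{Equations of motion in the local rest frame}

Following Refs.~\cite{kk,itg}, we remove the phase of the condensate. Suppressing
the time argument, we look for real functions $a$, $\theta$ and a matrix $R$ such
that
\begin{align}
\phi(x)&=e^{i\theta(\eps x)/\eps}a(\eps x),\nonumber\\
G(x,y)\tau_3&=e^{i\tau_3\theta(\eps x)/\eps}
\Big[\int_pe^{ip\cdot(x-y)}R(\eps x,\eps y,p)\Big]e^{-i\tau_3\theta(\eps y)/\eps}.
\label{ansatz}
\end{align}
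The function $R(X_1,X_2,p)$ contains more information than $G$, and we shall use
this freedom. Put $X=(X_1+X_2)/2$ and $Y=X_1-X_2$, and let $\Pi$ be the operation of
setting $Y=0$. For scalar functions define
\[
W^\dagger(X_1,X_2,p)=\overline{W(X_2,X_1,p)},\qquad
W^t(X_1,X_2,p)=W(X_2,X_1,-p).
\]
Real and imaginary parts will refer to $\dagger$. The symmetries of $G$ are imposed
by writing
\begin{equation}
R=\begin{pmatrix}\Gamma&-\Sigma\\ \Sigma^\dagger&-\Gamma^t\end{pmatrix},
\qquad\Gamma^\dagger=\Gamma,\quad\Sigma^t=\Sigma.\label{R}
\end{equation}
In Sections IV and V, $\tm$ denotes the anomalous density in the rest frame. The
local fields are
\begin{gather*}
\tn=\int_p\Pi\Gamma-\tfrac12,\qquad\tm=\int_p\Pi\Sigma,\qquad n=a^2+\tn,\\
u=\nabla\theta,\qquad\Delta=g(a^2+\tm),\qquad V=U+2gn+\partial_T\theta .
\end{gather*}
We also use the bond average
$\langle h\rangle_s(X)=\int_{-1/2}^{1/2}h(X+\lambda\eps s)\,d\lambda$.

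In the rest frame, (\ref{hfb2}) says that $i\eps\partial_T(G\tau_3)$ is the
commutator with $G\tau_3$ of the matrix whose $(x,x-s)$ entry is
$L_s(\eps x-\eps s/2)$, where
\[
L_s(X)=w_s\begin{pmatrix}e^{-is\cdot\langle u\rangle_s}&0\\
0&-e^{is\cdot\langle u\rangle_s}\end{pmatrix}
+\delta_{s0}\begin{pmatrix}V&\Delta\\-\bar\Delta&-V\end{pmatrix}.
\]
The two products in the commutator involve $L_s$ at the points
$X\pm(Y-\eps s)/2$. Exactly,
\begin{gather*}
L_s\big(X\pm\tfrac12(Y-\eps s)\big)=L_s(X)\pm\tfrac12(Y-\eps s)\cdot M_s^\pm,\\
M_s^\pm=\int_0^1(\nabla L_s)\big(X\pm\tfrac\lambda2(Y-\eps s)\big)\,d\lambda.
\end{gather*}
On the lattice $Y-\eps s=\eps(x-y-s)$. Here $x-y-s$ is the relative coordinate of
the accompanying entry of $G$, so it acts on $R$ as $i\nabla_p$. With
$R_s^+=R(X_1-\eps s,X_2,p)$ and $R_s^-=R(X_1,X_2+\eps s,p)$, Eq.~(\ref{hfb2})
therefore follows from
\begin{equation}
i\eps\partial_TR=[L,R]+\eps\cK,\qquad L=\sum_se^{-ip\cdot s}L_s(X),\label{ext}
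\end{equation}
where
\begin{equation}
\cK=\sum_se^{-ip\cdot s}\Big[L_s\frac{R_s^+-R}{\eps}-\frac{R_s^--R}{\eps}L_s
+\frac i2\big(M_s^+\cdot\nabla_pR_s^++\nabla_pR_s^-\cdot M_s^-\big)\Big].\label{K}
\end{equation}
We impose (\ref{ext}) for {\it all} small $Y$. The advantage is that every shift by
a multiple of $\eps$ now has bounded length, and $\cK$ contains at most one
derivative on each factor. Adjunction and transposition, followed by $s\to-s$,
interchange the left and right products in (\ref{ext}). Hence both terms on its
right side are compatible with the symmetries (\ref{R}).

Equation (\ref{hfb1}) becomes
\begin{equation}
i\eps\partial_Ta=\sum_sw_se^{-is\cdot\langle u\rangle_s(X-\eps s/2)}a(X-\eps s)
+\big[U+\partial_T\theta+g(a^2+2\tn+\tm)\big]a.\label{cond}
\end{equation}
Its real part is $\partial_T\theta=-\mu^\eps$, with
\[
\mu^\eps=\frac1a\sum_sw_s\cos\big[s\cdot\langle u\rangle_s(X-\eps s/2)\big]\,
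a(X-\eps s)+U+g(a^2+2\tn+\re\tm).
\]
Setting $Y=0$ in (\ref{ext}) and integrating over $p$ gives the equation for $\tn$.
Given this equation and the invertibility of $a$, the imaginary part of (\ref{cond})
is equivalent to (\ref{cont}). The latter reads
$\eps\partial_Tn=2\sum_sb_s(X-\eps s/2)$, with bond currents
\[
b_s(X)=w_s\im\Big\{e^{-is\cdot\langle u\rangle_s}
\Big[a(X-\tfrac{\eps s}2)a(X+\tfrac{\eps s}2)
+\int_pe^{-ip\cdot s}\,\Gamma(X-\tfrac{\eps s}2,X+\tfrac{\eps s}2,p)\Big]\Big\}.
\]
Since $b_{-s}=-b_s$, we obtain
\begin{equation}
\partial_Tn=-\nabla\cdot j^\eps,\qquad j^\eps=\sum_ss\,\langle b_s\rangle_s,
\qquad\partial_Tu=-\nabla\mu^\eps.\label{slow1}
\end{equation}

The commutator in (\ref{ext}) does not change the invariants of $R$, and we take
these as variables. Define
\[
A=\tfrac12(\Gamma+\Gamma^t),\qquad D=\tfrac12(\Gamma-\Gamma^t),\qquad
Q=A^2-\Sigma\Sigma^\dagger,\qquad R^\circ=R-D.
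\]
Then $\tr R=2D$ and $\tr(R^\circ)^2=2Q$, so that
\begin{equation}
\partial_TD=-\tfrac i2\tr\cK,\qquad\partial_TQ=-i\tr(R^\circ\cK).\label{slow2}
\end{equation}
The $(1,2)$ entry of (\ref{ext}) is
\begin{gather}
\Phi=\Psi,\qquad\Phi=\xi\Sigma+\Delta A,\qquad
\xi=\kappa(p;u)+g(a^2-\re\tm),\nonumber\\
\Psi=\tfrac{i\eps}2\partial_T\Sigma+\tfrac\eps2\cK_{12}
+\big[\xi-\tfrac12(L_{11}-L_{22})\big]\Sigma.\label{fast}
\end{gather}
The square bracket vanishes when all shifts are removed from $L$ and $\mu^\eps$.

We now regard $v=(n,u,D,Q)$ and $\Sigma$ as the unknowns. The other quantities are
\[
A=(Q+\Sigma\Sigma^\dagger)^{1/2},\qquad a=(n-\tn)^{1/2},\qquad
V=U+2gn-\mu^\eps,\qquad\theta=\theta_{\rm in}-\int_0^T\mu^\eps dT.
\]
The components of $v$ are real, $n$ and $u$ depend only on $X$ and $T$, $D^t=-D$ and
$Q^t=Q$. Equations (\ref{slow1}) and (\ref{slow2}) have the form
$\partial_Tv=\mathcal F(v,\Sigma)$, with no factor $1/\eps$ other than the
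difference quotients in (\ref{K}).

Conversely, a solution of (\ref{slow1})--(\ref{fast}) solves (\ref{ext}) and
(\ref{cond}), provided $A$ and $a$ are invertible. Indeed, (\ref{fast}) and its
adjoint remove the off-diagonal part of the residual of (\ref{ext}). Equations
(\ref{slow2}) remove the trace and $A$ times the difference of the diagonal entries.

\section{The gradient expansion to all orders}

\subsection{Norms}

Choose a bounded open set $B^+\supset\bar B$ on whose closure the hypotheses still
hold. We work with formal power series $W=\sum_k\eps^kW_k$ in $Y$, $T$ and $\eps$,
whose coefficients are smooth in $(X,p)\in B^+\times\mathbb T^d$. Shifts by
$\eps s$ are understood as Taylor series. For a multi-index $\alpha$ of derivatives
in $(X_1,X_2,p)$, put
\[
c_{\alpha lk}=\sup_{X,p}\frac{|\partial^\alpha\partial_T^lW_k|}{\alpha!\,l!}
\bigg|_{Y=0,\,T=0},\qquad\nu=|\alpha|+l+k.
\]
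For $0<\eta\le\tau\le\rho\le1$ and $i=0,1$, let $\cA_i$ be the Banach space with norm
\begin{equation}
\|W\|_i=\sum_{\alpha,l,k}(\nu+1)^i\,\frac{|\alpha|!\,l!}{\nu!}\,
\rho^{|\alpha|}\tau^l\eta^k\,c_{\alpha lk}.\label{norm}
\end{equation}

\medskip\noindent{\bf Lemma 2.} {\it (a) $\|WW'\|_i\le\|W\|_i\|W'\|_i$.

(b) The operations $\dagger$, $t$, $\int_p$, and the replacement of $X_1,X_2$ by
convex combinations of them, do not increase either norm.

(c) A derivative in $X_1$, $X_2$ or $p$ maps $\cA_1$ to $\cA_0$ with norm at most
$1/\rho$. For $\partial_T$ the bound is $1/\tau$.

(d) $\int_0^TdT$ and multiplication by $\eps$ map $\cA_0$ to $\cA_1$, with norms at
most $2\tau$ and $2\eta$.}

\medskip\noindent{\it Proof.} Each statement can be checked on monomials in the
Taylor expansion. For (a), use $\nu+\nu'+1\le(\nu+1)(\nu'+1)$ and
\[
\binom{|\alpha|+|\alpha'|}{|\alpha|}\binom{l+l'}{l}\le\binom{\nu+\nu'}{\nu}.
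\]
In (b), a convex substitution turns a monomial into a polynomial of the same degree
whose coefficients are nonnegative and sum to one. The other operations are
immediate. In (c), the contribution of a monomial to the norm is multiplied by at
most $\nu/[(\nu+1)\rho]$ or $\nu/[(\nu+1)\tau]$. In (d), it is multiplied by
$\tau(\nu+2)/(\nu+1)$ or $\eta(\nu+2)/(\nu+1)$. $\square$
\medskip

Thus $\eps\nabla$ has norm $O(\eta)$ on $\cA_1$, for fixed $\rho$. Every shift
$S=e^{\eps s\cdot\nabla}$ with bounded $s$ equals $1+O(\eta)$. The difference
quotient $(S-1)/\eps=\int_0^1s\cdot\nabla e^{\lambda\eps s\cdot\nabla}d\lambda$ is
bounded from $\cA_1$ to $\cA_0$.

\subsection{Elimination of the anomalous distribution}

Let $v_*$ be the initial value of $v$, with
$D_*=[f_{\rm in}(p)-f_{\rm in}(-p)]/2$ and $Q_*=N^2$. Let $\Sigma_*$ be the
corresponding $f_2$. By Lemma 1 and the implicit function theorem, these functions
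are analytic in $(X,p)$. We regard them as independent of $Y$, $T$ and $\eps$. They
satisfy $A_*=N\xi/E>0$, $a_*^2=n_c>0$ and $\Phi(v_*,\Sigma_*)=0$.

We claim that $\cM=\partial\Phi/\partial\Sigma$ at $(v_*,\Sigma_*)$ is invertible.
For $\delta\Sigma=h_1+ih_2$ we have $\delta A=-(\Delta/\xi)h_1$, and
\begin{equation}
\re\delta\Phi=\frac{E^2}{\xi}h_1+\Sigma_*\,\delta\xi_0+A_*\re\delta\Delta,\qquad
\im\delta\Phi=\xi h_2+gA_*\int_p\Pi h_2.\label{M}
\end{equation}
Here $\delta\xi_0=-g(\delta\tn+\re\delta\tm)$ and
$\delta\Delta=g(\delta\tm-\delta\tn)$ are momentum integrals of $\Pi\,\delta\Sigma$.
Therefore $\cM=\cM_0+\cM_1\Pi$, where $\cM_0$ multiplies $h_1$ and $h_2$ by positive
functions, and $\cM_1$ has finite rank in $p$ at each $X$. Both commute with $\Pi$.

At fixed $X$, the operator $\cM_0+\cM_1$ has no kernel. Dividing the second equation
in (\ref{M}) by $\xi$ and integrating gives $(1+J)\int_ph_2=0$, so $h_2=0$. The first
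equation gives
\[
h_1=\frac{N}{E^3}\big(\xi\Delta\,\delta\xi_0-\xi^2\delta\Delta\big),\qquad
\delta A=\frac{N}{E^3}\big(\xi\Delta\,\delta\Delta-\Delta^2\delta\xi_0\big).
\]
These are the variations of $f_2$ and $f_1$ in (\ref{f12}). Hence
$(\delta\xi_0,\delta\Delta)$ solves (\ref{lin}) with $\delta n=0$, and vanishes by
(\ref{det}). Then $h_1=0$ as well.

Inverting $\cM_0+\cM_1$ thus reduces to inverting a nonsingular finite matrix that
is analytic in $X$. The inverse is $\cM_0^{-1}$ plus a finite-rank term with analytic
coefficients, and
\[
\cM^{-1}=\cM_0^{-1}(1-\Pi)+(\cM_0+\cM_1)^{-1}\Pi.
\]

Fix $\rho$ so small that $U$, $v_*$, $\Sigma_*$, $A_*^{\pm1}$, $a_*^{\pm1}$ and the
coefficients of $\cM^{-1}$ belong to $\cA_1$. Their norms are bounded uniformly in
$\tau$ and $\eta$. On a small ball about $(v_*,\Sigma_*)$, the binomial series
define $A$, $a$ and $1/a$ in $\cA_1$. By Lemma 2, the following bounds hold there,
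with constants independent of $\tau$ and $\eta$:
\begin{itemize}
\item $\Phi:\cA_1\to\cA_1$ has bounded first and second derivatives;
\item $\mathcal F:\cA_1\to\cA_0$ and its derivative are bounded;
\item $\Psi:\cA_1\to\cA_1$ and its derivative are $O(\eta/\tau)$.
\end{itemize}
The second bound holds because each term of $\mathcal F$ is a product in $\cA_0$ of
factors carrying at most one derivative or difference quotient. The third follows
from (c), (d) and the estimate on shifts.

Consider the map
\begin{equation}
(v,\Sigma)\longmapsto\Big(v_*+\int_0^T\mathcal F\,dT,\ \
\Sigma-\cM^{-1}(\Phi-\Psi)\Big)\label{map}
\end{equation}
on the ball $C_1\|v-v_*\|_1+\|\Sigma-\Sigma_*\|_1\le\delta$. It preserves the
symmetries listed in Section IV. Its first component has Lipschitz constant
$O(\tau)$. Its second has Lipschitz constant $C_2+O(\eta/\tau)$ in $v$ and
$O(\delta+\eta/\tau)$ in $\Sigma$, for some fixed $C_2$. The center moves by
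$O(\tau+\eta/\tau)$. Take $C_1=4C_2+1$, and choose first $\delta$, then $\tau$, then
$\eta$ small. The map is then a contraction of the ball into itself. Its fixed point
solves (\ref{ext}) and (\ref{cond}) to all orders in $\eps$.

Since $\nu!\le3^\nu|\alpha|!\,l!\,k!$, the coefficients of $W=a,\theta,\Gamma,\Sigma$
are holomorphic and satisfy
\begin{equation}
|W_k|\le C\,(3/\eta)^k\,k!\label{gevrey}
\end{equation}
for $\re X\in B^+$ and $|\im X|,|Y|,|\im p|,|T|<\rho'$, with some $\rho'>0$
independent of $k$. (In this condition $\re$ and $\im$ have their ordinary meaning.)

\subsection{The leading order}

In this subsection all quantities are taken at $\eps=0$. Provided $\delta$ was
chosen small enough, we have $A>0$, $\xi>|\Delta|$ and $u$ admissible at $Y=0$, for
small real $T$.

At $Y=0$, the imaginary part of $\Phi=0$ is $\xi\im\Sigma+gA\int_p\im\Sigma=0$, which
forces $\im\Sigma=0$. Define $f=\sqrt Q+D-\frac12$. This function is close to
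$f_{\rm in}$, hence positive, and $N=\sqrt Q$. The equations $\xi\Sigma+\Delta A=0$
and $A^2-\Sigma^2=N^2$ give $\Gamma=f_1+\frac12$ and $\Sigma=f_2$. Thus (\ref{gap})
holds with $n_c=a^2$. Also $j^\eps$ and $\mu^\eps$ reduce to (\ref{omjmu}), so
(\ref{slow1}) gives the last two equations in (\ref{LK}).

The matrix $L$ has the distinct eigenvalues $\omega(p)$ and $\omega'=-\omega(-p)$.
Let $P$ be its spectral projection for $\omega$, which does not depend on $Y$. Since
$[L,R]=0$ for all $Y$, we have $R=\lambda P+\lambda'(1-P)$, with $\lambda=f+\frac12$
at $Y=0$. At $Y=0$, Eq.~(\ref{K}) reduces to
\[
\cK=\tfrac i2\big([\nabla_XL,\nabla_pR]_+-[\nabla_pL,\nabla_XR]_+\big)
-i[\nabla_pL,\nabla_YR],
\]
where $[\,,]_+$ is the anticommutator and vector indices are contracted.

Take the terms of order $\eps$ in (\ref{ext}), multiply by $P$ and form the trace.
The commutators with the first-order corrections to $L$ and $R$ drop out, because
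$P$ commutes with $L$ and $R$. So does the last term of $\cK$, because $P$ commutes
with $\nabla_YR$. For any two derivatives $\partial$ and $\partial'$, the identity
$P(\partial P)P=0$ gives $\tr P\partial R=\partial\lambda$ and
\[
\tr P[\partial L,\partial'R]_+=2\,\partial\omega\,\partial'\lambda
+(\omega-\omega')(\lambda-\lambda')\tr P[\partial P,\partial'P]_+ .
\]
The last term is symmetric in $\partial$ and $\partial'$, so it cancels between the
two anticommutators. What remains is
$\partial_T\lambda=\nabla_X\omega\cdot\nabla_p\lambda
-\nabla_p\omega\cdot\nabla_X\lambda$, the first equation in (\ref{LK}).

This proves the existence statement in (i). Uniqueness follows because (\ref{LK})
and Lemma 1 determine all time derivatives at $T=0$.

\subsection{Truncation}

Now let $\eps$ be a small positive number, and put $K=\lfloor\eta/(6e\eps)\rfloor$.
Replace $a,\theta,\Gamma,\Sigma$ by the polynomials $\sum_{k\le K}\zeta^kW_k$ in a
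complex variable $\zeta$. By (\ref{gevrey}), these are bounded by
$C\sum_{k\le K}(k/2K)^k\le2C$ on the disc $|\zeta|\le\eta/(6K)$.

Insert them in (\ref{ext}) and (\ref{cond}), with $\zeta$ in place of $\eps$ and the
local fields defined as below (\ref{R}). Conjugated quantities are continued
analytically from real arguments. The residuals are holomorphic in $\zeta$ and, by
Cauchy's estimates, uniformly bounded on a slightly smaller domain in the other
variables. They vanish to order $K+1$ at $\zeta=0$. The disc has radius at least
$e\eps$, so by the Schwarz lemma the residuals at $\zeta=\eps$ are $O(e^{-K})$. By
(\ref{gevrey}), the truncated functions also differ from their leading terms by
$O(\eps)$.

Define $(\phi_{\rm a},\gamma_{\rm a},\sigma_{\rm a})$ on $\Omega_\eps$ by inserting the
truncated functions in (\ref{ansatz}). We set the matrix elements to zero when
$\eps|x-y|$ exceeds a small fixed constant. Analyticity in $p$ makes these elements
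and their time derivatives $O(e^{-c|x-y|})$, so the cutoff causes only an
exponentially small error. The triple is therefore bounded and has the symmetries
of a state. At sites farther than $\ell$ from the complement of $\Omega_\eps$, it
solves (\ref{hfb1})--(\ref{hfb2}) up to entrywise errors $Ce^{-c_0/\eps}$, for some
$c_0>0$ and all $0\le t\le T_0/\eps$. It also satisfies (\ref{main}), because
replacing $(\eps x,\eps y)$ by $(\eps x,\eps x)$ in $R$ costs
$O(\eps|x-y|e^{-c|x-y|})$.

We take its initial value as $S_\eps$, and must check positivity. In the rest frame,
with $r=x-y$, the kernel of $G-\tau_3/2$ is
\[
\int_pe^{ip\cdot r}\,\mathcal G(\eps x,p)+O(\eps e^{-c|r|}),\qquad
\mathcal G=\begin{pmatrix}f_1(p)&f_2(p)\\f_2(p)&1+f_1(-p)\end{pmatrix}.
\]
The matrix $\mathcal G$ has positive trace and determinant $f(p)[1+f(-p)]>0$. Hence
$\mathcal G\ge2c_1>0$, and $\beta=(\mathcal G-c_1)^{1/2}$ is smooth. Let
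$\hat\beta(x,z)=\int_pe^{ip\cdot(x-z)}\beta(\eps x,p)$ for $x\in\Omega_\eps$ and
$z\in\mathbb Z^d$. The kernel of $\hat\beta\hat\beta^*$ is
\[
\int_pe^{ip\cdot r}\beta(\eps x,p)\beta(\eps y,p)
=\int_pe^{ip\cdot r}[\mathcal G(\eps x,p)-c_1]+O\big(\eps(1+|r|)^{-d-1}\big).
\]
The Schur test gives $G-\tau_3/2\ge\hat\beta\hat\beta^*+c_1-C\eps>0$. Thus $S_\eps$
is a state.

\section{Comparison with the exact solution in a trap}

The semiclassical description fails at the edge of the condensate, and we have no
useful bound on the density there. We show that the edge cannot affect the interior
in the time considered. Let $\Omega^{(k)}$ be the set of sites whose distance from
$\mathbb Z^d\setminus\Omega_\eps$ exceeds $k\ell$.

\medskip\noindent{\bf Lemma 3.} {\it Suppose that the residuals of
$(\phi_{\rm a},\gamma_{\rm a},\sigma_{\rm a})$ on $\Omega^{(1)}$, and its initial
differences on $\Omega_\eps$ from an exact solution, are at most $\delta_0\le1$. Then
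for $0\le t\le T_0/\eps$ all differences on $\Omega^{(k)}$ are at most}
\begin{equation}
C\delta_0e^{Ct}+C(1+\cN)\frac{(Ct)^k}{k!}.\label{cone}
\end{equation}

\noindent{\it Proof.} Denote exact minus approximate quantities by $\delta$. Put
\begin{align*}
q(x,y)&=|\delta\phi(x)|+|\delta\phi(y)|+|\delta\gamma(x,y)|+|\delta\sigma(x,y)|,\\
z(x,y)&=\min\{1,q(x,y)\}+|\delta n(x)|+|\delta n(y)|.
\end{align*}
We first show that
\begin{equation}
q(x,y)+|\delta[\phi(x)\bar\phi(y)]|+|\delta[\phi(x)\phi(y)]|\le Cz(x,y).\label{qz}
\end{equation}
If $q\le1$, this follows from the boundedness of the approximate solution. If $q>1$,
then (\ref{schwarz}) bounds the left side by $C[1+|\delta n(x)|+|\delta n(y)|]=Cz$.
In particular, the differences of all mean fields at $x$ are at most $Cz(x,x)$.

Let $F_k(t)$ be the maximum of $z$ over $x,y\in\Omega^{(k)}$, and take
$x,y\in\Omega^{(k+1)}$. The approximate solution satisfies (\ref{cont}) up to
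$C\delta_0$. Hence (\ref{qz}) gives $|\partial_t\delta n(x)|\le C(F_k+\delta_0)$.

The derivative of $\min\{1,q(x,y)\}$ vanishes almost everywhere on the set of times
where $q\ge1$. When $q<1$, the exact values of $\phi(x)$, $\phi(y)$, $\gamma(x,y)$
and $\sigma(x,y)$ are bounded. In their equations of motion, the hopping and trap
terms are linear with bounded coefficients. Every other term is a mean field at $x$
or $y$, multiplied by a constant or by one of these bounded values or its conjugate.
So (\ref{qz}) gives $|\partial_tq|\le C(F_k+\delta_0)$. Altogether,
\[
F_{k+1}(t)\le C\delta_0(1+t)+C\int_0^tF_k(t')\,dt',\qquad F_0\le C(1+\cN).
\]
Iterating this inequality and using (\ref{qz}) proves (\ref{cone}). $\square$
\medskip

To finish the proof of the theorem, let $b={\rm dist}(B',\partial B)$ and
$c=\frac12\min(c_0,b/\ell)$. For small $\eps$, Lemma 3 applies with
$\delta_0=e^{-c/\eps}$. All sites with $\eps x\in B'$ lie in $\Omega^{(k)}$ for
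$k=\lceil b/(\ell\eps)\rceil-1\ge2c/\eps-1$. Reduce $T_0$, independently of $\eps$,
until $CT_0\le c/2$ and $eCT_0/(\eps k)\le1/e$. Then $(Ct)^k/k!\le e^{-k}$, and
(\ref{cone}) is at most $Ce^{-c/(2\eps)}$. With (\ref{gevrey}), this proves (iii).
The approximate solution satisfies (\ref{main}) and $|\phi_{\rm a}|$ is bounded away
from zero, so (ii) follows. $\square$

\section{Static solutions and the sound mode}

We first check that the closed equations conserve energy. The HFB energy density of
the local state (\ref{f12}) is
\[
\mathcal E=n_cw(u)+\int_pw(p+u)f_1+Un+g(n^2-n_c^2)+\frac{\Delta^2}{2g}.
\]
In its differential we substitute $dn_c=dn-\int_pdf_1$. We also use
$\xi\,dA+\Delta\,df_2=E\,dN$, which follows from $A^2-f_2^2=N^2$. The result is
\[
d\mathcal E=\mu\,dn+j\cdot du+\int_p\omega\,df+n\,dU.
\]
Equations (\ref{LK}) and an integration by parts in $p$ then give
\[
\partial_T\mathcal E+\nabla_X\cdot\Big(\mu j+\int_pf\,\omega\nabla_p\omega\Big)
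=n\,\partial_TU.
\]

In a static trap, any configuration with $u=0$, constant $\mu$, and $f$ a fixed
function of $E$ solves (\ref{LK}). When this function is the Bose distribution,
(\ref{f12}) gives the lattice version of the semiclassical equilibrium found by ITG.

Finally, consider sound in a uniform gas with $w=\sum_i(1-\cos p_i)$. We take $f$
equal to a constant, which solves the first equation in (\ref{LK}) for any $n$ and
$u$. The value zero describes zero temperature, and the theorem covers every positive
value. Since $\kappa$ is even in $u$, linearization about $u=0$ gives
\[
\partial_T\delta n+\rho_s\nabla\cdot u=0,\qquad
\partial_Tu+\frac{\partial\mu}{\partial n}\nabla\delta n=0,\qquad
\rho_s=n_c+\int_pf_1\cos p_1.
\]
Here $f_1$ is an increasing function of $\cos p_1$, so $\rho_s\ge n_c>0$. From
(\ref{lin}) and (\ref{det}), for any $f\ge0$,
\[
\frac{\partial\mu}{\partial n}\bigg|_{u,f}
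=g\,\frac{2\cD-1-2I_2}{\cD}\ge g\,\frac{1+2I_0}{\cD}>0.
\]
There is therefore a gapless mode with speed $(\rho_s\,\partial\mu/\partial n)^{1/2}$
at every coupling. The quasiparticles have the gap $E(0)=2\Delta\sqrt{J(1+J)}$. That
conserving HFB dynamics has gapless collective modes is known from linear response
\cite{cg,hfb}. The theorem shows, for $f>0$, that there are nonlinear HFB solutions
which follow these long waves.

\section{Conclusions}

We have reduced the coupled HFB equations for $f_1$, $f_2$ and the condensate to the
closed system (\ref{LK}), and bounded the error on the time scale of the trap. The
anomalous distribution can be eliminated at any repulsive coupling because of the
inequality (\ref{det}). The quasiparticle gap, usually regarded as a defect of the
HFB approximation, is what makes the elimination regular at small momenta.

The theorem has definite limits. It starts from the HFB equations, so it says nothing
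about collisions or about the accuracy of HFB for the many-body problem. Its
constants depend on the lattice cutoff, which we have not removed. Since the lattice
breaks Galilean invariance, there is no exact Kohn mode in this setting. The initial
profiles must be analytic, the initial state must be prepared so that no fast pair
oscillations are present in $B$, and $T_0$ may be small. Treating unprepared states
or longer times would require an analysis of the damping of pair oscillations and of
the stability of (\ref{LK}).

\end{document}
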